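# Heterogeneous multidimensional games: arbitrary Boolean combinations with mean payoff, and the limits of decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruyère, Hautem and Raskin proved that games with CNF or DNF combinations of Inf, Sup, LimInf, LimSup and window mean-payoff constraints are EXPTIME-complete. We prove EXPTIME-completeness for arbitrary Boolean formulas that may also contain any number of unnegated lim-inf mean-payoff constraints, conjoined with any number of lim-sup mean-payoff constraints. We then show that two further extensions are undecidable: allowing a single lim-sup constraint as a disjunct, and leaving the window size unspecified. The latter settles the multidimensional bounded window problem of Chatterjee, Doyen, Randour and Raskin.

## 1. Introduction

An *arena* is a finite directed graph without dead ends whose vertices are divided between two players, Eve and Adam. The owner of the current vertex chooses the next edge. Eve wins the resulting infinite play if it satisfies her objective. Strategies are deterministic and may use unbounded memory.

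For an integer weight function $w$ on the edges, let $S_w(m)$ be the weight of the first $m$ edges of a play, and put
$$\underline{MP}(w)=\liminf_m S_w(m)/m,\qquad \overline{MP}(w)=\limsup_m S_w(m)/m .$$
We use three kinds of atoms. Each atom has its own weight function and rational threshold $\nu$. All numbers are written in binary.

* **Regular atoms** are those of [1]. For ${\sim}\in\{<,\le,\ge,>\}$ they are the conditions $\mathsf{Inf}\sim\nu$, $\mathsf{Sup}\sim\nu$, $\mathsf{LimInf}\sim\nu$ and $\mathsf{LimSup}\sim\nu$ on the sequence of edge weights, and the window condition
$$\mathsf{WMP}(w,\lambda,\sim\nu):\qquad\forall m\ \exists l\in\{1,\dots,\lambda\}\quad \frac{S_w(m+l)-S_w(m)}{l}\sim\nu .$$
* **Lower atoms** are $\underline{MP}(w)\ge\nu$ and $\underline{MP}(w)>\nu$.
* **Upper atoms** are $\overline{MP}(w)\ge\nu$.

### Previous results

The main theorem of [1] is EXPTIME-completeness for CNF and DNF formulas over regular atoms. That paper also proves PSPACE-completeness for conjunctions without WMP. It asks for the complexity of arbitrary formulas, for which it gives an EXPSPACE bound, and for an extension to measures that are not ω-regular, such as mean payoff. For regular atoms alone, EXPTIME membership follows from the product construction of [1] and known algorithms for Emerson–Lei games [3, 4]. We do not claim that case as new.

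With mean payoff, the following classes are known to be decidable:

* positive formulas over lower atoms only (Velner and Rabinovich [5]);
* conjunctions of non-strict lower and upper atoms (Velner et al. [6]);
* one mean-payoff atom conjoined with a parity condition (Chatterjee, Henzinger and Jurdziński [7]).

Velner [8] proved undecidability for positive formulas over lower and upper atoms. His construction uses eight atoms, four of them upper, already to simulate one counter.

When the window size is not given, multidimensional window games have no primitive recursive algorithm [2]. Their decidability was left open; see also [11, 12]. Undecidability was known under imperfect information [13].

### New results

**Theorem 1.** *Consider objectives $\varphi\wedge U_1\wedge\dots\wedge U_h$, where $h\ge0$, the $U_j$ are upper atoms, and $\varphi$ is any Boolean formula over regular and lower atoms in which no lower atom lies under a negation. Deciding whether Eve wins from a given vertex is EXPTIME-complete. It takes pseudo-polynomial time for any fixed number of atoms. Without WMP atoms it is PSPACE-complete.*

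So the complexity bounds of [1] hold for a class that contains all the decidable classes above. Multidimensional mean-payoff parity games, whose decidability is listed as open in [10], are a simple special case. The finite-memory bounds of [1] cannot extend, because conjunctions of lower atoms already require infinite memory [6].

Theorem 1 allows upper atoms as conjuncts. Even one of them cannot be allowed as a disjunct.

**Theorem 2.** *It is undecidable whether Eve wins the objective*
$$\big(\underline{MP}(w_1)\ge0\ \wedge\ \underline{MP}(w_2)\ge0\ \wedge\ \underline{MP}(w_3)\ge0\big)\ \vee\ \overline{MP}(w_4)\ge0,$$
*even when $w_4=-(w_1+w_2+w_3)$.*

The window sizes must also be part of the input. Write $\mathcal W_\lambda=\bigwedge_{i=1}^3\mathsf{WMP}(w_i,\lambda,\ge0)$.

**Theorem 3.** *For three weight functions with values in $\{-1,0,1\}$, each of the following questions is undecidable.*

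1. *Is there $\lambda$ such that Eve wins $\mathcal W_\lambda$?*
2. *Can Eve force the play to satisfy $\mathcal W_\lambda$ for some $\lambda$, which may depend on the play?*
3. *Can Eve force some suffix of the play to satisfy $\mathcal W_\lambda$ for some $\lambda$?*

Questions 2 and 3 are the direct and the prefix-independent bounded window problems of [2].

## 2. Standard tools

All our objectives are Borel, so the games are determined [15]. We allow parallel edges. For mean-payoff objectives with threshold $0$, and for the questions in Theorem 3, they can be removed by splitting every edge of weight $w$ into two edges of weights $w$ and $0$.

A *subarena* is an induced subgraph without dead ends. In an arena $H$, let $\mathrm{Attr}_P(X)$ be the set of vertices from which player $P$ can force a visit to $X$. Its complement $H'$ is a subarena that $P$ cannot leave. The following facts hold for prefix-independent objectives; see [14].

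* **(A1)** If the opponent of $P$ wins from a vertex in $H'$, that opponent also wins from it in $H$.
* **(A2)** If $P$ wins in $H$ from all of $X$, then $P$ wins from all of $\mathrm{Attr}_P(X)$, and each vertex of $H'$ has the same winner in $H'$ as in $H$.

Now let $w:E\to\mathbb Z^q$. For a strongly connected component $Z$, let $\mathrm{Down}(Z)$ be the set of points of $\mathbb R^q$ that are componentwise at most some convex combination of mean weights of simple cycles of $Z$. We use two published results about the objective $\underline{MP}(w)\ge t$, read componentwise, with $t\in\mathbb Q^q$.

* **(B1)** [6] Adam wins from $v$ if and only if he has a memoryless strategy such that, in the graph left by this strategy, every strongly connected component $Z$ reachable from $v$ has $t\notin\mathrm{Down}(Z)$. Deciding whether Eve wins is in coNP.
* **(B2)** [9] For $t=0$, with $n$ vertices, $m$ edges and weights of absolute value at most $W$, the game can be solved in time $O\big(n^2mqW(qnW)^{q^2+2q+1}\big)$.

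## 3. Proof of Theorem 1

Hardness follows from the special cases in [1]. For the upper bounds we use a recursion in the style of Zielonka [14]. As in [7], Eve makes up for her losses during long recovery phases.

One difficulty is that a strict threshold cannot simply be replaced by a small positive one. Suppose that, in alternation, Eve chooses a weight $\pm1$ and Adam chooses whether to send a signal. Consider the objective
$$(\underline{MP}(w)>0\wedge\text{finitely many signals})\ \vee\ (\underline{MP}(-w)\ge0\wedge\text{infinitely many signals}).$$
Eve wins by steering the average towards $1/(r+2)$ after $r$ signals. If "$>0$" is replaced by "$\ge\delta$" for any $\delta>0$, Adam wins by signalling exactly when the average exceeds $\delta/2$. Our recursion therefore keeps a list of thresholds of different orders of magnitude.

### 3.1 Replacing regular atoms by colours

By scaling and shifting weights, make all thresholds $0$. By negating weights, assume that window atoms use $\ge$ or $>$. A sum of between $1$ and $\lambda$ integer weights $w$ is positive exactly when the corresponding sum of the weights $\lambda w-1$ is nonnegative. So we may assume that all window atoms use $\ge0$. Let $W\ge1$ bound the absolute values of the resulting weights, and let $\Lambda\ge1$ bound the window sizes.

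Each regular atom has a deterministic monitor, as in [1, 2].

* For Inf and Sup, one bit records whether an edge from a certain set has been taken.
* For LimInf and LimSup, one bit records whether the last edge belongs to a certain set.
* For WMP, the monitor stores the sum and the length of the oldest open window. It resets both when the sum becomes nonnegative, since all younger windows have then closed too. It enters an absorbing failure state if the sum is still negative after $\lambda$ steps.

In each case, the truth of the atom is determined by whether one particular monitor state occurs infinitely often.

Take the product of the arena with the monitors. If $C$ is the set of regular atoms, the product has $n\le|V|(\Lambda^2W+1)^{|C|}$ vertices. Each $c\in C$ becomes a *colour*, carried by the set $V_c$ of vertices where its monitor is in that particular state. A vertex may carry several colours. Let $\mathrm{Col}(\rho)$ be the set of colours seen infinitely often in the play $\rho$.

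Let $w_1,\dots,w_k$ be the weight functions of the lower atoms. Let $\mathrm{Sat}(\rho)\subseteq[k]=\{1,\dots,k\}$ index the lower atoms true of $\rho$. Let $g_1,\dots,g_h$ be the weight functions of the upper atoms. Adding the zero function if necessary, assume $h\ge1$. The objective becomes
$$\Omega=\{\rho:\ F(\mathrm{Col}(\rho),\mathrm{Sat}(\rho))=1\ \text{ and }\ \overline{MP}(g_j)\ge0\text{ for all }j\},$$
where $F$ is computable in polynomial time and is monotone in its second argument. This objective is prefix-independent.

### 3.2 Words and scales

Call $i\in[k]$ *strict*, and put $s_i=1$, if its atom is $\underline{MP}(w_i)>0$. Otherwise put $s_i=-1$.

For a word $u=i_1\cdots i_d$ over $[k]$, let $\mathrm{act}(u)$ consist of

* all strict letters of $u$, and
* all non-strict letters that have an occurrence in $u$ with no strict letter after it.

A word is *legal* if it is built from the empty word by steps $u\mapsto ui$ with $i\notin\mathrm{act}(u)$. In a legal word no strict letter repeats, and any two occurrences of a non-strict letter are separated by a strict letter. If $p$ indices are strict, the length is therefore at most $p+(p+1)(k-p)\le k^2$.

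Put $M=((k+1)nW)^{k+1}+1$. A *scale* for $u$ is a rational vector $\varepsilon=(\varepsilon_1,\dots,\varepsilon_d)$ with $0<\varepsilon_l\le\varepsilon_{l-1}/M$ for all $l$, where $\varepsilon_0=1$. For legal $u$ define
$$K(u,\varepsilon)=\bigcap_{l=1}^d\{\underline{MP}(w_{i_l})\ge s_{i_l}\varepsilon_l\},\qquad B_j(u,\varepsilon)=K(u,\varepsilon)\cap\{\underline{MP}(g_j)\ge0\}.$$
For a letter $i$ of $u$, put $t_i=s_i\varepsilon_l$, where $l$ is its last position. Only non-strict letters repeat, and their last constraint is the strongest. So $K(u,\varepsilon)$ says that $\underline{MP}(w_i)\ge t_i$ for all letters $i$ of $u$. We call $t$ the *threshold vector* of $(u,\varepsilon)$.

**Lemma 4.** *Let $H$ be a subarena and $u$ a legal word.*

*(a) The winning regions of $B_j(u,\varepsilon)$ in $H$ do not depend on the scale $\varepsilon$.*

*(b) If Adam wins the game $B_j(u,\varepsilon)$ from $v$, he also wins the game $\Omega\cap K(u,\varepsilon)$ from $v$.*

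*Proof.* Let $\mathbf w$ consist of the $w_i$ for the letters $i$ of $u$, followed by $g_j$. It has dimension $q\le k+1$, and $B_j(u,\varepsilon)$ is the objective $\underline{MP}(\mathbf w)\ge(t,0)$.

(a) By (B1), it suffices to show that membership of $(t,0)$ in $\mathrm{Down}(Z)$ is independent of $\varepsilon$. We may assume that $Z$ contains a cycle. Membership means that $(1,t,0)$ lies in the cone in $\mathbb R^{q+1}$ generated by the vectors $(0,-e_i)$ and by the vectors $(|\gamma|,\mathbf w(\gamma))$, for the simple cycles $\gamma$ of $Z$.

This cone is full-dimensional, and its generators have integer entries of absolute value at most $nW$. Each facet has a normal whose entries are, up to sign, $q\times q$ minors of the generators. These are integers of absolute value at most $q!(nW)^q\le M-1$.

The scalar product of such a normal with $(1,t,0)$ has the form $\sum_{l=0}^d a_l\varepsilon_l$, with integers $|a_l|\le M-1$ that do not depend on $\varepsilon$. Since $(M-1)\sum_{l'>l}\varepsilon_{l'}<\varepsilon_l$, this sum has the sign of its first nonzero coefficient, and it is zero if there is none. This proves (a).

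(b) Let Adam use the strategy given by (B1). A consistent play eventually stays in one strongly connected component $Z$. Suppose the play lies in $\Omega\cap K(u,\varepsilon)$. Choose times along which the average of $g_j$ tends to $\overline{MP}(g_j)\ge0$ and the average of $\mathbf w$ converges. The limit is at least $(t,0)$. Decomposing the prefixes into simple cycles and a remainder of bounded length shows that the limit is a convex combination of cycle means of $Z$. Hence $(t,0)\in\mathrm{Down}(Z)$, a contradiction. ∎

### 3.3 Strategies that can be interrupted

**Lemma 5.** *Let $\Theta$ be a prefix-independent objective that implies $\underline{MP}(w_i)\ge t_i$ for all $i\in I$, where $I\subseteq[k]$. Suppose Eve wins $\Theta$ from every vertex of $H$, and let $\eta>0$. Then there is $b\ge0$ such that from every vertex she has a winning strategy under which every history of length $\ell$ has $w_i$-weight at least $(t_i-\eta)\ell-b$, for all $i\in I$.*

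*Proof.* In this proof, *sums* are the partial sums of the weights $w_i-t_i+\eta$, for $i\in I$. They are bounded below on each play in $\Theta$.

Let $X$ be the set of vertices from which some winning strategy keeps the sums above a bound independent of the play. By prefix independence, $\mathrm{Attr}_{\rm Eve}(X)=X$. Since $H$ is finite, it suffices to show that $H'=H\setminus X$ is empty.

Suppose it is not. Fix a winning strategy $\sigma$ from a vertex of $H'$, and consider the histories that are consistent with $\sigma$ and stay in $H'$. For some such history $\pi$, the sums on all such extensions of $\pi$ have a common lower bound. Otherwise we could extend repeatedly, making some sum smaller than $-1$, then $-2$, and so on. This would give a play consistent with $\sigma$ and outside $\Theta$.

From the last vertex of $\pi$, let Eve play as $\sigma$ does after $\pi$. If the play enters $X$, she switches to a strategy witnessing membership in $X$. This strategy wins, and it keeps the sums uniformly bounded below. So the last vertex of $\pi$ lies in $X$, a contradiction. ∎

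### 3.4 The algorithm

The procedure $\mathrm{Solve}(H,D,u)$ takes a subarena $H$, a set $D\subseteq C$ containing all colours that occur in $H$, and a legal word $u$. It divides $H$ between the two players.

Let $P$ be Eve if $F(D,\mathrm{act}(u))=1$, and Adam otherwise. Let $Q$ be the opponent of $P$. While $H$ is nonempty, do the following, with attractors taken in the current $H$.

1. For each $c\in D$, put $H_c=H\setminus\mathrm{Attr}_P(V_c\cap H)$, and compute $Q$'s region in $\mathrm{Solve}(H_c,D\setminus\{c\},u)$.
2. If $P$ is Eve, compute for each $j$ Adam's winning region in $H$ for $B_j(u,\varepsilon)$, using the scale $\varepsilon_l=M^{-l}$.
3. If $P$ is Adam, compute for each $i\notin\mathrm{act}(u)$ Eve's region in $\mathrm{Solve}(H,D,ui)$.
4. If all these regions are empty, give $H$ to $P$ and stop. Otherwise choose a nonempty one, $X$, give $\mathrm{Attr}_Q(X)$ to $Q$, and remove this attractor from $H$.

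**Proposition 6.** *For every scale $\varepsilon$ for $u$, $\mathrm{Solve}(H,D,u)$ returns the winning regions of $\Omega\cap K(u,\varepsilon)$ in $H$.*

In particular, the call with $D=C$ and the empty word solves $\Omega$.

*Proof.* We use induction on $|D|+k^2-|u|$. Fix $\varepsilon$, and put $d=|u|$.

Every set $X$ chosen in step 4 is winning for $Q$. For a set from step 1, this follows from induction and (A1). For step 2, it is Lemma 4. For step 3, it follows from induction, because
$$K(ui,(\varepsilon,\eta))=K(u,\varepsilon)\cap\{\underline{MP}(w_i)\ge s_i\eta\}\qquad\text{for rational }0<\eta\le\varepsilon_d/M. \tag{1}$$
By (A2), it remains to prove that $P$ wins everywhere in $H$ when all the computed regions are empty.

Player $P$ plays in rounds $r=1,2,\dots$. Each round contains a *colour phase* for every $c\in D$. In this phase, $P$ follows a freshly started winning strategy in $H_c$ as long as the play is in $H_c$. As soon as the play is outside $H_c$, player $P$ forces a visit to $V_c$, and the phase ends. Such a winning strategy exists by induction. If a colour phase never ends, $P$ wins by prefix independence.

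**Case 1: $P$ is Adam.** Round $r$ consists of one arbitrary move, the colour phases, and one phase for each $i\notin\mathrm{act}(u)$.

In the phase for $i$, put $\eta=\varepsilon_d/(Mr)$ if $i$ is strict, and $\eta=\varepsilon_d/M$ otherwise. Adam follows a winning strategy in the game $\Omega\cap K(ui,(\varepsilon,\eta))$, which exists by induction. He ends the phase as soon as the average of $w_i$ over the whole play so far is less than $s_i\eta$.

If this phase never ends, the play satisfies $\underline{MP}(w_i)\ge s_i\eta$ and lies outside $\Omega\cap K(ui,(\varepsilon,\eta))$. By (1), it lies outside $\Omega\cap K(u,\varepsilon)$.

If all phases end, then $\mathrm{Col}(\rho)=D$. Each strict $i\notin\mathrm{act}(u)$ has $\underline{MP}(w_i)\le0$, and each non-strict $i\notin\mathrm{act}(u)$ has $\underline{MP}(w_i)\le-\varepsilon_d/M<0$. Thus $\mathrm{Sat}(\rho)\subseteq\mathrm{act}(u)$. Since $F(D,\mathrm{act}(u))=0$, monotonicity gives $\rho\notin\Omega$.

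**Case 2: $P$ is Eve.** Obtain $\varepsilon^r$ from $\varepsilon$ by dividing by $r$ all entries after the last strict letter of $u$, or all entries if $u$ has no strict letter. This is again a scale. Let $t$ and $t^r$ be the threshold vectors for $\varepsilon$ and $\varepsilon^r$. Then $t^r\ge t$, and $t^r$ converges to a vector $t^*\ge t$ with
$$t_i^*>0\ \text{ for strict }i\in\mathrm{act}(u),\qquad t_i^*=0\ \text{ for non-strict }i\in\mathrm{act}(u). \tag{2}$$

By induction, Eve wins $\Omega\cap K(u,\varepsilon^r)$ everywhere in each $H_c$. By Lemma 4(a), she wins each $B_j(u,\varepsilon^r)$ everywhere in $H$. Apply Lemma 5 to these games, with $I$ the set of letters of $u$, thresholds $t^r$ and $\eta=1/r$. Let $b_r$ be a constant that works for all of them. Put
$$\beta_r=(|D|+h)\big(b_r+n(W+1)\big),\qquad T_r=r(\beta_1+\dots+\beta_{r+1}).$$

In round $r$, Eve first plays the colour phases, using the strategies just obtained. These also win $\Omega\cap K(u,\varepsilon)$, since $t^r\ge t$. Then, for $j=1,\dots,h$ in turn, she follows her strategy for $B_j(u,\varepsilon^r)$ until the whole play has length at least $T_r$ and has $g_j$-average at least $-1/r$. Each of these $h$ phases ends, because the strategy guarantees $\underline{MP}(g_j)\ge0$.

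Suppose that all colour phases end too. Then $\mathrm{Col}(\rho)=D$, and $\overline{MP}(g_j)\ge0$ for all $j$.

Fix a letter $i$ of $u$. Each phase consists of a history covered by Lemma 5 and at most $n$ further edges. Since $t_i^r\le1$, every initial segment of round $r$ of length $\ell$ has $w_i$-weight at least $(t_i^r-1/r)\ell-\beta_r$.

Let $r(m)$ be the round containing the $m$-th edge. If $r(N)=r\ge2$, then $N\ge T_{r-1}$, so $\beta_1+\dots+\beta_r\le N/(r-1)$. Therefore
$$\frac{S_{w_i}(N)}N\ \ge\ \frac1N\sum_{m=1}^N\Big(t_i^{r(m)}-\frac1{r(m)}\Big)-\frac1{r(N)-1}.$$
Every round is finite, so $r(m)\to\infty$ and the right side tends to $t_i^*$. Hence $\underline{MP}(w_i)\ge t_i^*\ge t_i$.

Thus $\rho\in K(u,\varepsilon)$, and $\mathrm{Sat}(\rho)\supseteq\mathrm{act}(u)$ by (2). Since $F(D,\mathrm{act}(u))=1$, monotonicity gives $\rho\in\Omega$. ∎

### 3.5 Complexity

The recursion has depth at most $|C|+k^2$. Each call runs its loop at most $n$ times, so it makes at most $n(|C|+k)$ recursive calls and solves at most $nh$ games in step 2. The total number of calls is at most
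$$\big(n(|C|+k)+1\big)^{|C|+k^2}.$$

After subtracting thresholds and clearing denominators, a game in step 2 has at most $k+1$ dimensions and integer weights of absolute value at most $2WM^{k^2}$. By (B2), it is solved in time $m\,((k+2)nW)^{O((k+1)^5)}$, where $m$ is the number of edges of the product.

The numbers $n$, $m$ and $W$ are at most exponential in a polynomial of the input length, and all exponents are polynomial. So the total time is exponential. For a fixed number of atoms the exponents are constant, and the time is pseudo-polynomial.

Now suppose there are no WMP atoms. Represent a vertex of the product by the last edge taken, if any, and the vector $\xi$ of bits of the Inf and Sup monitors. For fixed $\xi$ this gives a *slice* with at most $|E|+1$ vertices. Each bit of $\xi$ changes at most once along a play.

To solve a slice, first determine recursively the winner at the target of every edge leaving it. Redirect that edge to a winning or a losing sink accordingly. This preserves the winners, by prefix independence. The sinks have self-loops of weight zero and two fresh colours. Extend $F$ to be $0$ when the losing colour is present, and otherwise to be $1$ when the winning colour is present. Then run Solve on the slice.

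Both recursions have polynomial depth and store polynomially many bits per level. The games in step 2 now have descriptions of polynomial size and are in coNP by (B1). So polynomial space suffices. This completes the proof of Theorem 1. ∎

## 4. The machines used in the reductions

A *multiplicative machine* has finitely many states, including an initial state $q_0$ and a halting state. It has one register holding a positive integer $r$, initially $1$.

For each non-halting state $q$ and each $j\in\{0,\dots,5\}$, it specifies a next state $\mathrm{next}(q,j)$ and a rational number $\alpha(q,j)>1$. We require $\alpha(q,j)r$ to be an integer whenever $r\equiv j\pmod 6$. A step is
$$(q,r)\mapsto\big(\mathrm{next}(q,j),\ \alpha(q,j)r\big),\qquad j=r\bmod6 .$$

Halting is undecidable for these machines, since they simulate two-counter machines [16]. Encode counter values $a,b$ after $t$ steps by $r=2^a3^b5^t$. The residue modulo $6$ shows which counters are zero. Increments use the factors $10$ and $15$, decrements use $5/2$ and $5/3$, and all other steps use $5$.

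## 5. Proof of Theorem 2

The pattern of restarting, simulating and challenging follows Velner [8]. Testing a coordinate against the sum of all coordinates is in the spirit of undecidability proofs for simulation between counter systems [17].

### 5.1 Transfer games

A *transfer* $T_i(v)$ is given by $i\in\{1,2,3\}$ and $v\in\mathbb Z^3$ with $v_i=-1$ and $v_1+v_2+v_3\ge1$. It acts by the linear map $z\mapsto z+z_iv$, which empties coordinate $i$.

A *transfer game* is played on a finite graph without dead ends. Each node is either a choice node of one of the players, or a transfer node with one successor. The vector starts at $(0,0,1)$. Eve wins if it stays in $\mathbb N^3$ forever.

**Lemma 7.** *From a multiplicative machine one can construct a transfer game that Eve wins if and only if the machine does not halt. The game begins with the transfers $T_1(-1,0,2)$ and $T_2(0,-1,2)$.*

*Proof.* These two transfers fix $(0,0,1)$. Follow them by $T_3(1,1,-1)$, which gives $(1,1,0)$. A vector $(x,y,0)\in\mathbb N^3$ with $y>0$ represents the number $r=x/y$. We have three operations.

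* *Multiply by $a/b$*, for positive integers $a,b$. The sequence $T_1(-1,0,2)$, $T_3(2a,0,-1)$, $T_2(0,-1,2)$, $T_3(0,2b,-1)$ gives $(4ax,4by,0)$. It stays in $\mathbb N^3$.
* *Subtract one.* The sequence $T_2(-1,-1,4)$, $T_3(0,2,-1)$, $T_1(-1,0,4)$, $T_3(2,0,-1)$ gives $(8(x-y),8y,0)$. It stays in $\mathbb N^3$ exactly when $r\ge1$.
* *Assert zero.* The transfer $T_1(-1,3,-1)$ gives $(0,y+3x,-x)$. It stays in $\mathbb N^3$ exactly when $r=0$.

The simulation starts in $q_0$. In a non-halting state $q$, Eve announces a residue $j$, and Adam accepts or objects. If he accepts, $r$ is multiplied by $\alpha(q,j)$ and the state becomes $\mathrm{next}(q,j)$.

If he objects, one is subtracted $j$ times. Eve then repeatedly chooses between subtracting one six times and asserting zero. After the assertion, the game idles forever. For a positive integer $r$, she survives an objection exactly when $r\equiv j\pmod6$.

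In the halting state zero is asserted, which fails because $r\ge1$. So Eve loses at her first false announcement, and with true announcements she survives exactly when the machine does not halt. ∎

### 5.2 The arena

We turn this transfer game into an arena with weight vectors $(w_1,w_2,w_3)$. Unspecified weights are zero.

* The initial vertex, *pump*, belongs to Adam. It has a self-loop of weight $(0,0,1)$ and an edge to the initial node of the transfer game.
* Choice nodes are unchanged.
* A node $T_i(v)$ becomes a vertex of Eve with a self-loop of weight $v$ and an exit edge. After the exit, Adam either continues to the successor node or moves to a vertex *test*$_i$.
* At *test*$_i$, Adam either returns to *pump* or *requests a decrement*. After a request, Eve chooses $j\ne i$ and returns to *test*$_i$ along an edge of weight $-e_j$.

A *round* begins at time $0$ and at each return from a test vertex to *pump*. Let $z(n)$ be the total weight vector at time $n$, and let $\Sigma(n)$ be the sum of its coordinates. With $w_4=-(w_1+w_2+w_3)$, the upper atom says that $\liminf\Sigma(n)/n\le0$.

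We show that this game has the same winner as the transfer game.

### 5.3 If Eve wins the transfer game

Eve maintains a vector $\hat z\in\mathbb N^3$ with $\hat z\ge z$. It starts at $0$, and every edge weight is added to it, with one exception described below.

At $T_i(v)$ she takes the loop exactly $\hat z_i$ times, where $\hat z_i$ is read on arrival. The first two transfers of a round keep $\hat z$ nonnegative and turn it into $(0,0,s)$ for some $s\ge0$. She then follows her winning strategy in the transfer game, started afresh. By linearity, $\hat z$ is $s$ times the vector of that game after each transfer. So $\hat z$ stays nonnegative, and by convexity this also holds during the loops.

At *test*$_i$ we have $\hat z_i=0$. When a decrement is requested, she chooses $j$ with $\hat z_j>0$. The exception occurs when $\hat z=0$. She then chooses arbitrarily and leaves $\hat z$ unchanged.

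If the exception occurs infinitely often, then $\Sigma(n)\le0$ infinitely often, and the upper atom holds. Otherwise $\hat z-z$ is bounded. Then $z$ is bounded below, and all three lower atoms hold.

### 5.4 If Adam wins the transfer game

By König's lemma, Adam can force a negative coordinate within some number $L$ of moves. Let $b\ge1$ bound the maximum norm $\|\cdot\|$ of all weight vectors. Put $R=(1+b)^L$ and $\gamma=1/(4R)$.

**The strategy.** In a round starting at time $n_0$, Adam chooses a positive multiple $N$ of $8R$ with $bn_0\le\gamma N$, and takes the pump loop $N$ times. He then follows his winning strategy in an imagined play of the transfer game with the same choices. Let $\zeta$ be the vector of that play. Initially $\zeta=(0,0,1)$ and $\|z-N\zeta\|\le\gamma N$.

Call an execution of $T_i(v)$ *accurate* if Eve leaves the loop with $|z_i|\le\gamma N$. Let primes denote values after the transfer. Then
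$$z'=z+(z_i-z_i')v,\qquad \zeta'=\zeta+\zeta_iv .$$
For an accurate transfer it follows that
$$\|z'-N\zeta'\|+\gamma N\le(1+b)\big(\|z-N\zeta\|+\gamma N\big).$$
Also $\|\zeta'\|\le(1+b)\|\zeta\|$. So after at most $L$ transfers, all accurate, we have
$$\|z-N\zeta\|\le2R\gamma N=N/2,\qquad\|z\|\le2RN. \tag{3}$$

Adam moves to *test*$_i$ after the first transfer $T_i(v)$ that is inaccurate or makes a coordinate of $\zeta$ negative. There are three cases.

* **(a)** The transfer is accurate. Since $\zeta$ is integral, (3) gives a coordinate of $z$ that is at most $-N/2$. Adam returns to *pump* at once.
* **(b)** $z_i<-\gamma N$. Adam returns to *pump* at once.
* **(c)** $z_i>\gamma N$. Adam requests decrements until $\Sigma$ equals the integer $\gamma N/2$, and then returns to *pump*. Since $z_i$ has not changed, one of the other two coordinates is less than $-\gamma N/4$.

By induction, every round starts with $\Sigma\ge0$. Hence $\Sigma\ge N$ after pumping, and every iteration of a transfer loop increases $\Sigma$. So the instruction in (c) can be carried out, and $\Sigma\ge\gamma N/2$ holds from the end of pumping to the end of the round.

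**The upper atom fails.** Call an iteration of the loop at $T_i(v)$ *excess* if it starts with $z_i<-\gamma N$. Excess iterations occur only in the last transfer loop of a round, either in case (b) or when Eve never leaves that loop.

By (3), each transfer loop has at most $3RN$ iterations that are not excess. In case (c), the test starts with $\Sigma\le6(1+b)RN$. Also $n_0\le N$. So there is a constant $c\ge1$, depending only on $b$ and $L$, such that at every time $n$ of the round after pumping,
$$n\le cN+x\qquad\text{and}\qquad\Sigma(n)\ge\gamma N/2+x, \tag{4}$$
where $x$ counts the excess iterations so far in this round.

Put $\delta=\gamma/(2c)\le1$. By (4), $\Sigma(n)\ge\delta n$ at all these times. This inequality holds at time $0$ and is preserved by pumping, so it holds at all times. Thus the upper atom fails.

**A lower atom fails.** If Eve stays forever in the loop at some $T_i(v)$, then $\underline{MP}(w_i)=-1$. Otherwise there are infinitely many rounds. Each contains a time with $x=0$ at which some coordinate is at most $-\gamma N/4$. In case (b), take the first time in the last loop at which $z_i<-\gamma N$. By (4), the average of that coordinate is then at most $-\gamma/(4c)$. Some coordinate does this infinitely often, so its lower atom fails.

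So Adam wins. Together with Lemma 7, this proves Theorem 2. ∎

## 6. Proof of Theorem 3

From a multiplicative machine we construct an arena with the following two properties, which imply all three assertions.

* If the machine halts, Eve wins $\mathcal W_\lambda$ for some $\lambda$.
* If it does not halt, Adam has a strategy under which no suffix of any play satisfies $\mathcal W_\lambda$ for any $\lambda$.

Open windows behave like counters on which a decrement at zero goes unnoticed. We arrange that each such error increases a total that is otherwise conserved. Bounded windows then permit only finitely many errors. This is dual to the use of a fixed budget for lossy counter machines [18].

### 6.1 The arena

Name the three dimensions $x,y,z$, and write $S_i$ for the partial sums in dimension $i$. Relative to a reference time $p$, the *deficit* at time $n\ge p$ is
$$d_i(n)=\max_{p\le m\le n}S_i(m)-S_i(n).$$
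An edge of weight $w_i$ changes $d_i$ to $\max(0,d_i-w_i)$.

We use two instructions. Unspecified weights are zero.

* The *move* $i\to j$ is an edge of weight $+1$ in dimension $i$ and $-1$ in dimension $j$. If $d_i>0$, it moves one unit from $d_i$ to $d_j$. If $d_i=0$, it only increases $d_j$, and we call it a *fault*.
* At $\mathrm{zero}(i)$, Adam either continues or goes to his vertex *wait*$_i$. That vertex has an edge to *start*, and a self-loop of weight $0$ in dimension $i$ and $+1$ in the other two dimensions. We call the test *true* if $d_i=0$.

A fault increases $d_x+d_y+d_z$ by one. Every other move preserves this total.

The arena is the control graph of the following program, with initial vertex *start*. Eve controls all loops. A star allows any number of iterations, and a plus requires at least one.

**Block *start*:**
$$(z\to x)^*;\ \ (x\to z)^*;\ \ (y\to z)^*;\ \ \mathrm{zero}(x);\ \ \mathrm{zero}(y);\ \ z\to x;\ \ \text{go to }q_0.$$

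**Block of a non-halting state $q$:**
$$(x\to y)^+;\ \ \mathrm{zero}(x);\ \ \big((y\to z)^b\,(z\to x)^a\big)^*;\ \ \mathrm{zero}(y);\ \ \text{go to }\mathrm{next}(q,j).$$
Here $j$ is the number of iterations of the first loop modulo $6$, which is recorded in the vertices, and $a/b=\alpha(q,j)$ in lowest terms.

**Block of the halting state:** go to *start*.

We use the following observation.

> $(*)$ Suppose the block of a non-halting state $q$ is entered with $(d_x,d_y)=(r,0)$, and is completed without faults and with both tests true. Then $r\ge1$, $j=r\bmod6$, and the block ends with $(d_x,d_y)=(\alpha(q,j)r,0)$.

Indeed, the first loop must run exactly $r$ times, and the second exactly $r/b$ times.

### 6.2 If the machine halts

Eve measures deficits from time $0$. In *start*, she runs each loop until its source deficit is zero. So after each visit to *start*, each of the three deficits vanishes at some time before Adam can intervene. She reaches $q_0$ with $(d_x,d_y)=(1,0)$ and simulates the machine exactly. All her tests are true.

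Her only possible faults are moves $z\to x$ that initialise the register or belong to the simulation. These have the intended effect on $d_x$ and $d_y$. Let $B$ be the largest value of $d_x+d_y$ during the finite simulation. The total deficit increases only at a fault, and just after a fault it equals $d_x+d_y\le B$. So the total is always at most $B$.

Consequently, after any visit to *start*, the play returns to *start* or enters a waiting vertex within a bounded number of steps. At *wait*$_i$, the deficit $d_i$ stays zero, and the other two deficits are zero from the $B$-th iteration on.

Hence there is $\lambda$ such that each deficit vanishes at least once among any $\lambda$ consecutive times. If $d_i(n)=0$ and $m<n$, then $S_i(n)\ge S_i(m)$. So every play satisfies $\mathcal W_\lambda$.

### 6.3 If the machine does not halt

Adam measures deficits from his latest return from a waiting vertex to *start*, or from time $0$ if there has been none. He lets every true test pass. At the $l$-th false test he goes to the corresponding waiting vertex, loops $l$ times, and returns to *start*.

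**Suppose there are infinitely many false tests.** Let the $l$-th be $\mathrm{zero}(i)$. Let $m_l$ be the last time, between the reference time and this test, at which $S_i$ attains its maximum over that interval. Since the test is false, $S_i$ stays strictly below $S_i(m_l)$ from time $m_l+1$ until the waiting ends. So the window opened at $m_l$ stays open for at least $l$ steps. As $m_l\to\infty$, no suffix satisfies any $\mathcal W_\lambda$.

**Suppose there are finitely many false tests.** Let $p$ be the final reference time. After $p$, all tests are true and no waiting occurs. Assume for a contradiction that the suffix from some time $p'$ satisfies $\mathcal W_\lambda$. We may take $p'\ge p$.

For $p'\le m\le n$, concatenate closed windows starting at $m$ until fewer than $\lambda$ steps remain before $n$. This gives $S_i(n)\ge S_i(m)-\lambda$. So all deficits are bounded by $\lambda+p'$.

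After $p$, the total deficit never decreases, and it increases at every fault. Hence there are only finitely many faults. Eve also cannot stay forever in one loop, because every loop has a deficit that it increases at each iteration and never decreases.

So from some time on, the play completes block after block, without faults and with all tests true. If it enters *start* during this period, then by $(*)$ it follows the non-halting run of the machine and never returns to *start*. In any case, the play eventually visits only blocks of non-halting states. Each of these is entered with $d_y=0$. By $(*)$, each strictly increases the positive integer $d_x$. This contradicts the bound on the deficits and completes the proof of Theorem 3. ∎

## 7. Remaining questions

We do not know whether Theorem 2 holds with two lower atoms instead of three, or whether Theorem 3 holds in dimension two. In dimension one the bounded window problem is decidable [2].
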